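\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Causal dissipation and Poincar\'e invariance]{Causal dissipation in
relativistic quantum field theory is Poincar\'e invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a quantum field can obey a non-unitary master equation that is both
causal and Lorentz covariant has been discussed since the 1980s. We determine
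the structure of all spatially homogeneous quantum dynamical semigroups with
finite propagation speed on the vacuum Hilbert space of a quantum field theory
with the Bisognano--Wichmann property. The generator is the sum of a
Hamiltonian term and a strictly local, Poincar\'e invariant term. No
conservation law and no particular form of the generator are assumed. It
follows that a causal generator which is the time component of a four-vector
is Hamiltonian, so the question has a negative answer in this setting. As a
second application, causal Markovian decoherence in an asymptotically complete
massive theory cannot be confined to high energies.
\end{abstract}

\maketitle

\section{Introduction}

A quantum dynamical semigroup is a memoryless evolution of density matrices.
Its generator, if bounded, has the form \cite{GKS,Li}
\begin{equation}\label{gkls}
L\rho=-i[H,\rho]+\sum_j\Big(F_j\rho F_j^*-\tfrac12F_j^*F_j\rho
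-\tfrac12\rho F_j^*F_j\Big).
\end{equation}
Equations of this type have been proposed as fundamental laws for quantum
fields, both to model loss of information in quantum gravity \cite{Hw,EHNS}
and in theories of spontaneous collapse (see \cite{MOSW} for a recent
discussion). Banks, Peskin and Susskind \cite{BPS} argued that they put
locality in conflict with the conservation of energy and momentum. A separate
difficulty, stressed by Srednicki \cite{Sr}, remains even if conservation is
given up. Since $L$ generates time translations, Lorentz covariance asks that
it be the time component of a four-vector, as $H$ is. This leads to the
following problem.

\begin{quote}
Does a relativistic quantum field theory admit a non-unitary quantum dynamical
semigroup that is both Lorentz covariant and causal?
\end{quote}

Each requirement can be met separately. Take a free field of mass $m$ and damp
the mode of momentum $\mathbf p$ at rate $\gamma(\mathbf p)$, so that the $F_j$
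in \eqref{gkls} become $\sqrt{\gamma(\mathbf p)}\,a(\mathbf p)$. A rate
proportional to $(\mathbf p^2+m^2)^{1/2}$ gives a covariant semigroup, of the
kind introduced by Alicki, Fannes and Verbeure \cite{AFV}. A constant rate
gives a causal semigroup, but its dissipative term is a Lorentz scalar; compare
Kashiwagi and Matsumura \cite{KM}.

Several results point to a negative answer. Oppenheim and Reznik \cite{OR}
argue that the non-unitary term of a master equation cannot be a four-vector.
The first example shows that a general theorem to this effect needs a further
hypothesis. Di\'osi \cite{Di} found a defect in a proposal of Poulin and
Preskill, and expects that no relativistic equation of the form \eqref{gkls}
exists. Myrvold \cite{My} excluded collapse theories with a stable vacuum whose
Kraus operators are local. However, causal operations need not be built from
local ones \cite{BGNP}, and the second example is causal, has a stable vacuum
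and has non-local $F_j$. To our knowledge there has been no result that uses
only the absence of signalling and applies to interacting theories and
arbitrary generators.

We prove that the second example shows the general pattern. The dissipative
part of \emph{every} homogeneous semigroup with finite propagation speed
commutes with the Poincar\'e group and does not enlarge localization regions
(Theorem \ref{main}). In particular, the rate at which a particle loses
coherence with the vacuum cannot depend on its momentum (Corollary \ref{rate}).
A scalar that is also the time component of a vector vanishes, and so the
answer to the problem is no (Theorem \ref{nogo} and Corollary \ref{cone}). We
also consider the suggestion of Unruh and Wald \cite{UW} that Markovian
decoherence might be large at the Planck scale and negligible in the
laboratory. In an asymptotically complete massive theory, ``negligible''
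cannot be improved to ``absent'' (Theorem \ref{high}).

The idea of the proof is as follows. Causality across a wedge makes the boosted
evolution analytic for boost parameter $z$ in the upper half-plane. The
opposite wedge supplies the lower half-plane. Since the range of the evolution
is proportional to time, Cauchy's estimates leave only the powers $z^{-1},1,z$
in the generator, and positivity confines dissipation to the middle one.
Analytic continuation along a modular group is the technique of Borchers
\cite{Bo}, developed in \cite{Da,AZ,LW}. A related three-term grading, for
finite-dimensional semigroups of unitaries, was found by Neeb \cite{Ne}.

Our results concern Markovian evolutions that take density matrices of the
given theory to density matrices. They do not cover evolutions with memory, or
evolutions that heat all of space and thereby leave the Hilbert space. Section
\ref{examples} shows that the latter restriction is necessary.

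\section{Notation and definition of causality}

\subsection{The field theory}
Spacetime is $\R^{1+d}$, $d\ge1$, with basis $e_0,\dots,e_d$ and norm
$\|x\|=|x^0|+|\mathbf x|$. The open balls of this norm are called double
cones. For an open set $G$ put $G^R=G+\{x:\|x\|\le R\}$. For $1\le k\le d$ let
$W_k=\{x:x^k>|x^0|\}$, so that $(\pm W_k)^R=\pm(W_k-Re_k)$. A wedge is a
Poincar\'e image of $\pm W_1$. For real $z\ne0$ let $\Lambda_k(z)$ multiply
$x^0\pm x^k$ by $z^{\pm1}$ and fix the other coordinates. This is a boost if
$z>0$, and $j_k=\Lambda_k(-1)$ is a reflection.

We fix a quantum field theory on a separable Hilbert space $\cH$, with the
following standard properties \cite{Ar,Ha}.
\begin{enumerate}
\item[(H1)] $U$ is a continuous unitary representation of the proper
orthochronous Poincar\'e group. The translations
$U(x)=e^{i(x^0H-\mathbf x\cdot\mathbf P)}$ satisfy $H\ge|\mathbf P|$. Their
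fixed vectors are the multiples of one $U$-invariant unit vector $\Omega$.
\item[(H2)] Each open $G$ carries a von Neumann algebra $\cA(G)$, with
$\cA(\bigcup G_i)=\bigvee\cA(G_i)$, $\cA(\R^{1+d})=B(\cH)$ and
$U(g)\cA(G)U(g)^*=\cA(gG)$. Algebras of spacelike separated sets commute.
\end{enumerate}
By the Reeh--Schlieder theorem, $\Omega$ is cyclic and separating for each
wedge algebra. Let $J_k\Delta_k^{1/2}$ be the Tomita operator of
$(\cA(W_k),\Omega)$.
\begin{enumerate}
\item[(H3)] $\Delta_k^{is}=U(\Lambda_k(e^{-2\pi s}))$,
$J_k\cA(G)J_k=\cA(j_kG)$ and $J_kU(g)J_k=U(j_kgj_k)$.
\end{enumerate}
This is the Bisognano--Wichmann property, which holds for nets generated by
Wightman fields \cite{BW}. It gives $\cA(W_k)'=\cA(-W_k)$. For $l\ne k$,
conjugation by $J_k$ preserves $(\cA(W_l),\Omega)$ and hence its Tomita
operator. Therefore
\begin{equation}\label{Jcomm}
J_kJ_l=J_lJ_k .
\end{equation}
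For $z>0$ put $U_k(z)=U(\Lambda_k(z))$ and $U_k(-z)=J_kU_k(z)$. This is a
representation of the multiplicative group $\R\setminus\{0\}$ by unitary and
antiunitary operators.

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$ and $\Ad u(X)=uXu^{-1}$.
The spectral subspace of $H$ for $[0,E]$ is $\cH_E$, and $\cT_E$ is the space
of trace class operators on $\cH_E$, extended by zero. The union of the
$\cT_E$ is dense in the trace class.

\subsection{Channels and semigroups}
A \emph{channel} is a normal, unital, completely positive map $\Phi$ on
$B(\cH)$. Its predual $\Phi_*$ acts on density matrices. For a unitary or
antiunitary $u$ let $\Phi^u=\Ad u\circ\Phi\circ\Ad u^{-1}$, and abbreviate
$\Phi^{U(g)}$ to $\Phi^g$.

We call $\Phi$ \emph{stable} if $\omega\circ\Phi=\omega$. In a Stinespring
representation $\Phi(X)=V^*(X\otimes1)V$ this means
$V\Omega=\Omega\otimes\xi$ for a unit vector $\xi$. The operator
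$C\psi=V^*(\psi\otimes\xi)$ is called the \emph{contraction of} $\Phi$. It
satisfies
\begin{equation}\label{C}
CX\Omega=\Phi(X)\Omega,\qquad
\Phi_*(|\psi\rangle\langle\Omega|)=|C^*\psi\rangle\langle\Omega| .
\end{equation}
Since $CXC^*=V^*(X\otimes|\xi\rangle\langle\xi|)V$, we also have
\begin{equation}\label{dom}
0\le\Phi(X)-CXC^*\le1-CC^*\qquad(0\le X\le1).
\end{equation}
In particular, $\Phi=\Ad C$ if $C$ is unitary.

A channel has \emph{range $R$ at} an open set $G$ if
\[
\Phi\big(\cA(G^R)'\big)\subset\cA(G)'.
\]
This is the no-signalling condition: an operation performed in $G$ before
$\Phi$ acts cannot be detected afterwards by an observable that commutes with
$\cA(G^R)$. By (H2), the family of such sets $G$ is closed under unions. If it
contains all open sets, we say that $\Phi$ has \emph{range $R$}. Ranges add
under composition, and range $R$ is preserved by pointwise weak limits. If
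$\Phi$ has range $R$ and $u=U(\Lambda)$, or $u=U_k(z)$ and
$\Lambda=\Lambda_k(z)$, then $\Phi^u$ has range $\|\Lambda\|R$.

A \emph{quantum dynamical semigroup}, or simply a semigroup, is a semigroup
$(\Phi_t)_{t\ge0}$ of channels whose predual is strongly continuous. The
generator $L$ of the predual may be unbounded.

\begin{definition}
A semigroup is \emph{causal} if there is $v<\infty$ such that each $\Phi_t$
has range $vt$ at every double cone centred on the hyperplane $x^0=0$. It is
\emph{homogeneous} if $\Phi_t^x=\Phi_t$ for all spatial translations $x$, and
\emph{stable} if each $\Phi_t$ is stable.
\end{definition}

The ordinary evolution $\Ad e^{itH}$ is causal with $v=1$, but we allow any
finite speed. The definition refers to a single Lorentz frame and assumes no
relation between $L$ and $H$.

\section{Main result and proof}

We first describe the two kinds of terms that can occur in a generator.

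\begin{definition}
A self-adjoint operator $Q$ is an \emph{admissible Hamiltonian} if
\begin{itemize}
\item $Q$ commutes with all translations, is bounded on each $\cH_E$, and
$Q\Omega=0$;
\item for some $c$ and all real $s$, the channel $\Ad e^{isQ}$ has range $c|s|$.
\end{itemize}
A causal semigroup $(\Psi_t)$ is \emph{internal} if
\begin{itemize}
\item $\Psi_t^g=\Psi_t$ for every Poincar\'e transformation $g$;
\item $\Psi_t(\cA(W))\subset\cA(W)$ for every wedge $W$.
\end{itemize}
\end{definition}

An internal semigroup is strictly local: for each double cone $D$ it preserves
\begin{equation}\label{dual}
\cB(D)=\bigcap_{W\supset D}\cA(W),
\end{equation}
and this algebra equals $\cA(D)$ when Haag duality holds.

\begin{theorem}\label{main}
For a quantum dynamical semigroup $(\Phi_t)$ the following are equivalent.
\begin{enumerate}
\item[(i)] It is causal and homogeneous.
\item[(ii)] It is causal and stable.
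\item[(iii)] There are an admissible Hamiltonian $Q$ and an internal semigroup
$(\Psi_t)$, with generator $L_0$, such that $\Phi_{t*}$ and $\Psi_{t*}$ preserve
each $\cT_E$ and the generators of their restrictions to $\cT_E$ satisfy
\begin{equation}\label{dec}
L=-i[Q,\,\cdot\,]+L_0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We use two facts about single channels, Lemmas \ref{energy} and \ref{analytic},
which are proved in the appendices.

\emph{Step 1: (i) and (ii) are equivalent.}
Lemma \ref{energy} shows that (ii) implies (i). Assume (i). The density matrix
$\Phi_{t*}(|\Omega\rangle\langle\Omega|)$ commutes with spatial translations.
Its eigenspaces for non-zero eigenvalues are finite-dimensional, so they are
spanned by eigenvectors of $\mathbf P$. All such vectors are multiples of
$\Omega$. Indeed, by separability the spectral measure of $(H,\mathbf P)$
vanishes on each point $p\ne0$, because $p$ has an uncountable Lorentz orbit.
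It then vanishes on each set $\{p\ne0:\mathbf p=\mathbf q\}$, because this set
has uncountably many Lorentz images, any two of which share at most one point.
Thus (ii) holds.

For a causal stable semigroup, Lemma \ref{energy} shows that $\Phi_t$ has range
$vt$ and that $\Phi_{t*}$ preserves each $\cT_E$. The contractions $C_t$ commute
with translations and, by \eqref{C}, form a strongly continuous semigroup. We
denote its generator by $Z$ and put
\[
\cD=\bigcup_E\,(\dom Z\cap\cH_E).
\]
This is a core for $Z$.

\emph{Step 2: adding a Hamiltonian.}
Let $(\Phi_t)$ be causal and stable, and let $Q$ be admissible. The map
$-i[Q,\cdot\,]$ is bounded on $\cT_E$. By the Trotter product formula \cite{EN},
\[
\widetilde\Phi_{t*}\rho=\lim_{n\to\infty}
\big(\Phi_{t/n\,*}\circ\Ad e^{-itQ/n}\big)^n\rho
\]
exists on $\cT_E$ and has generator $L-i[Q,\cdot\,]$ there. By density the limit
exists for every trace class $\rho$ and defines a quantum dynamical semigroup.
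It is stable, and $\widetilde\Phi_t$ has range $(v+c)t$. By \eqref{C}, its
contractions have generator $Z+iQ$ on each $\cH_E$. In particular $\cD$ does
not change.

Applied to $(\Psi_t)$, which is stable by Step 1, this shows that (iii) implies
(ii). Applied to $\Ad e^{\pm itQ'}$ and $\pm Q$, it shows that $Q+Q'$ is
admissible whenever $Q$ and $Q'$ are. From now on assume (ii).

\emph{Step 3: the boosted generator.}
Fix $k$. For real $z\ne0$ let $Z(z)=U_k(z)ZU_k(z)^{-1}$. It generates the
contraction semigroup $C_t(z)=U_k(z)C_tU_k(z)^{-1}$, which commutes with
translations. We claim that there are self-adjoint operators $Q_\pm$, bounded
on each $\cH_E$, such that
\begin{equation}\label{three}
Z(z)=Z+i(z-1)Q_++i(z^{-1}-1)Q_-\qquad\text{on each }\cH_E,
\end{equation}
with equality of domains.

We work on a fixed $\cH_E$. By Lemma \ref{analytic}, $C_t(z)$ has a Laurent
expansion $\sum_nc_n(t)z^n$ on $\mathbb C\setminus\{0\}$, and
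\[
\|C_t(z)\|\le\exp\big(vtE(|z|+|z|^{-1})\big).
\]
For $0<t\le1$, Cauchy's estimates on the circles $|z|=1/t$ and $|z|=t$ give
\[
\|c_n(t)\|\le e^{2vE}\,t^{|n|}\qquad(n\in\mathbb Z).
\]
Hence, for fixed $z$ and $t\downarrow0$,
\[
C_t(z)-C_t=(z-1)c_1(t)+(z^{-1}-1)c_{-1}(t)+O(t^2).
\]
Choose $t_m\downarrow0$ such that the bounded sequences $c_{\pm1}(t_m)/t_m$
converge weakly, and call the limits $iQ_\pm$. Let $Z'(z)$ be the right side of
\eqref{three}. For real $z\neq0$ and $\psi\in\dom Z\cap\cH_E$, the vectors
$(C_{t_m}(z)\psi-\psi)/t_m$ converge weakly to $Z'(z)\psi$. Pairing with vectors
in $\dom Z(z)^*$ gives $Z'(z)\subset Z(z)^{**}=Z(z)$. As a bounded perturbation
of $Z$, the operator $Z'(z)$ is itself a generator. Therefore $Z'(z)=Z(z)$.

Since $C_t(z)$ is a contraction, we have
$\Real\langle\psi,Z(z)\psi\rangle\le0$ for both signs of $z$. Letting
$z\to\pm\infty$ and $z\to0^\pm$ in \eqref{three} yields
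$\Real\langle\psi,iQ_\pm\psi\rangle=0$ for a dense set of $\psi$. So the
$Q_\pm$ are self-adjoint. They are uniquely determined by \eqref{three}. Hence
they are consistent for different $E$, commute with translations and
annihilate $\Omega$. This proves the claim.

Finally, $U_k(z)$ preserves $\bigcup_E\cH_E$ and maps $\dom Z$ onto
$\dom Z(z)$. The equality of domains thus gives $U_k(z)\cD=\cD$.

\emph{Step 4: $Q_+$ and $Q_-$ are admissible.}
Fix $s>0$. For real $z$ with $|z|\ge1$ let $\Theta_z$ be the conjugate of
$\Phi_{s/|z|}$ by $U_k(z)$. Since $\|\Lambda_k(z)\|\le2|z|$, this channel has
range $2vs$. Its contraction is $u_z=\exp(sZ(z)/|z|)$. By \eqref{three},
\[
Z(z)\psi/|z|\longrightarrow\pm iQ_+\psi\qquad(z\to\pm\infty,\ \psi\in\cD).
\]
The Trotter--Kato theorem \cite{EN}, applied on each $\cH_E$, shows that
$u_z\to u=e^{\pm isQ_+}$ strongly. The $u_z$ are contractions and $u$ is
unitary, so also $u_z^*\to u^*$ strongly. Now \eqref{dom} gives
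$\Theta_z(X)\to uXu^*$ weakly for every $X$. Hence $\Ad e^{\pm isQ_+}$ has range
$2vs$. For $Q_-$ use $\Phi_{s|z|}$ and let $z\to0^\pm$.

\emph{Step 5: symmetrization.}
Add the admissible Hamiltonian $-(Q_++Q_-)$ as in Step 2. This gives a causal
stable semigroup whose contractions have generator $Z_0=Z-i(Q_++Q_-)$, and
\begin{equation}\label{laurent}
Z(z)=Z_0+izQ_++iz^{-1}Q_-\qquad\text{on }\cD.
\end{equation}
Thus $Z_0=\frac12(Z(z)+Z(-z))$ for every real $z\ne0$. It follows that on $\cD$
\begin{equation}\label{sym}
Z_0=\tfrac12(Z+J_kZJ_k),\qquad U_k(z)Z_0U_k(z)^{-1}=Z_0 .
\end{equation}

Carry out this operation for $k=1,\dots,d$ in succession, each time on the
semigroup just obtained. Let $(\Psi_t)$ be the final semigroup. It satisfies
\eqref{dec}, where $Q$ is the sum of the admissible Hamiltonians that were
removed. Let $K_t$ be its contractions and $\widehat Z$ their generator. By
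\eqref{sym} and \eqref{Jcomm}, $\widehat Z$ commutes on $\cD$ with every $J_k$.
Applying \eqref{sym} to $(\Psi_t)$ itself, we see that $\widehat Z$ commutes on
$\cD$ with every $U_k(z)$. As $\cD$ is a core, so does $K_t$. The boosts
$\Lambda_k(z)$, $z>0$, generate the Lorentz group. By Lemma \ref{energy}(b,c),
$\Psi_t$ is therefore invariant under the Poincar\'e group and under the $J_k$.

\emph{Step 6: strict locality.}
Let $M=\cA(W_1)$ and $A=A^*\in M$. If $R$ is the range of $\Psi_t$, then
$X=\Psi_t(A)$ lies in $N=\cA(W_1-Re_1)\supset M$. Since $K_t$ commutes with
$J_1$ and $\Delta_1^{is}$, the vector $X\Omega=K_tA\Omega$ is fixed by the
Tomita operator $S$ of $M$. For $B\in M'$ this gives
\[
\omega(XB)=\langle SX\Omega,B\Omega\rangle
=\langle B^*\Omega,X\Omega\rangle=\omega(BX).
\]
For $B_1,B_2\in N'\subset M'$ we obtain
\[
\langle B_1\Omega,[X,B]B_2\Omega\rangle=\omega([X,B_1^*BB_2])=0 .
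\]
Since $\Omega$ is cyclic for $N'$, we have $[X,B]=0$, and so $X\in M$. The
invariance from Step 5 extends this to all wedges. Thus $(\Psi_t)$ is internal,
and (iii) holds.
\end{proof}

\subsection{The decay rate of a particle}
For a single species of particles the theorem leaves just one dissipative
parameter.

\begin{corollary}\label{rate}
Let $(\Phi_t)$ be causal and homogeneous. Let $\mathcal K$ be an eigenspace of
the mass operator on which $U$ is irreducible. Then there are $\gamma\ge0$ and
a unitary group $u_t$ on $\mathcal K$ such that, for all $\psi\in\mathcal K$,
\[
\Phi_{t*}(|\psi\rangle\langle\Omega|)
=e^{-\gamma t/2}|u_t\psi\rangle\langle\Omega|,\qquad
\Phi_{t*}(|\psi\rangle\langle\psi|)
\ge e^{-\gamma t}|u_t\psi\rangle\langle u_t\psi| .
\]
\end{corollary}

\begin{proof}
Both $K_t$ and $Q$ commute with translations, so $\mathcal K$ reduces them. By
Schur's lemma $K_t$ is a scalar on $\mathcal K$. Hence $C_t=K_te^{itQ}$ there.
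Now use \eqref{C} and \eqref{dom}.
\end{proof}

Thus any non-constant dependence of this rate on momentum or spin, including
the dependence suggested by time dilation, is incompatible with a finite
signal speed.

\section{Lorentz covariance and decoherence at high energies}

Let $L^\Lambda$ denote the generator of the Lorentz transformed semigroup
$(\Phi_t^\Lambda)$. To say that $L$ is the time component of a four-vector is
to say that $L^\Lambda$ is a linear function of $\Lambda e_0$. For
$\Lambda=\Lambda_1(z)$ we have $\Lambda e_0+\Lambda^{-1}e_0=(z+z^{-1})e_0$, so
covariance requires
\begin{equation}\label{vector}
L^\Lambda\rho+L^{\Lambda^{-1}}\rho=(z+z^{-1})L\rho .
\end{equation}
One instance of this identity is enough to exclude dissipation.

\begin{theorem}\label{nogo}
Let $(\Phi_t)$ be causal and homogeneous. Suppose that, for one $z>1$, equation
\eqref{vector} holds for all $\rho\in\bigcup_E\cT_E$ in the domains of the three
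generators. Then $\Phi_t=\Ad e^{itQ}$ for an admissible Hamiltonian $Q$.
\end{theorem}

Covariance can also be expressed without generators, by indexing the evolution
with the forward light cone as in \cite{AFV}.

\begin{corollary}\label{cone}
Let $(\Phi_a)$ be channels indexed by the future-directed timelike vectors
$a$. Assume that
\[
\Phi_{a+b}=\Phi_a\Phi_b,\qquad\Phi_a^{\,g}=\Phi_{\Lambda a}
\]
for every Poincar\'e transformation $g$ with linear part $\Lambda$. If
$t\mapsto\Phi_{te_0}$, with the identity at $t=0$, is a causal semigroup, then
every $\Phi_a$ is conjugation by a unitary.
\end{corollary}

The next result assumes no covariance. We call the theory \emph{massive and
asymptotically complete} if it has a mass gap and $\cH$ is spanned by $\Omega$
and the outgoing Haag--Ruelle states of finitely many isolated mass shells
$m_1,\dots,m_r$.

\begin{theorem}\label{high}
Let the theory be massive and asymptotically complete, and let $(\Phi_t)$ be
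causal. Suppose that for some $E>\max_im_i$ there are unitaries $u_t$ of $\cH_E$
fixing $\Omega$, such that $\Phi_{t*}\rho=u_t\rho u_t^*$ for all $\rho\in\cT_E$
and $t\geq 0$. Then every $\Phi_t$ is conjugation by a unitary of $\cH$.
\end{theorem}

\subsection{Proof of Theorem \ref{nogo} and Corollary \ref{cone}}
Take $k=1$ in Steps 3--5 above. Let $\psi\in\dom Z^*\cap\cH_E$ and
$\rho=|\psi\rangle\langle\Omega|$. By \eqref{three} and \eqref{C}, for every
$y>0$ the operator $\rho$ lies in the domain of $L^{\Lambda_1(y)}$, and
\[
L^{\Lambda_1(y)}\rho=|Z(y)^*\psi\rangle\langle\Omega| .
\]
Insert this into \eqref{vector} and use \eqref{laurent}. The terms with $Q_\pm$
cancel, and what remains is
\[
(2-z-z^{-1})\,Z_0^*\psi=0 .
\]
So $Z_0=0$ on every $\cH_E$. Hence $C_t=e^{itQ}$ with $Q=Q_++Q_-$, which is
admissible. By \eqref{dom}, $\Phi_t=\Ad e^{itQ}$.

In the corollary, the semigroup $\Phi_t=\Phi_{te_0}$ is homogeneous and
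satisfies $\Phi_t^\Lambda\Phi_t^{\Lambda^{-1}}=\Phi_{(z+z^{-1})t}$ for
$\Lambda=\Lambda_1(z)$. Differentiating the preduals at $t=0$ gives
\eqref{vector}. So $\Phi_{te_0}$ is a unitary conjugation, and every $\Phi_a$ is
a Lorentz transform of such a channel. \qed

\subsection{Proof of Theorem \ref{high}}
The semigroup is stable, so Theorem \ref{main} applies. By \eqref{C} we have
$C_t^*=u_t$ on $\cH_E$. Thus $Z$ is skew-adjoint there, and so is
$\widehat Z=Z-iQ$. Fix $t$ and write $\Psi=\Psi_t$ and $K=K_t$. The kernels of
$1-K^*K$ and $1-KK^*$ are Poincar\'e invariant and contain $\cH_E$. Hence $K$
restricts to a unitary of the one-particle space.

We use Haag--Ruelle theory \cite{Ar,Ha} for the local net $\cB$ of
\eqref{dual}, which contains $\cA$. It provides operators
\[
B_i(\tau)=\int f_i(\tau,x)\,U(x)A_iU(x)^*\,dx,\qquad i=1,\dots,n,
\]
with local $A_i$ and with velocity supports in disjoint closed balls, that have
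the following properties as $\tau\to\infty$.
\begin{itemize}
\item $B_i(\tau)\Omega=\psi_i$ is a one-particle vector independent of $\tau$.
\item $\|B_i(\tau)\|$ grows at most polynomially. Up to an error
$O(\tau^{-\infty})$ in norm, $B_i(\tau)$ lies in $\cB(D_i(\tau))$, where the
double cones $D_i(\tau)$ are mutually spacelike.
\item $B_1(\tau)\cdots B_n(\tau)\Omega$ converges to a vector
$\psi_1\times\dots\times\psi_n$ that depends only on the $\psi_i$. Together with
$\Omega$, these vectors span a copy of the symmetric Fock space over the
one-particle space.
\end{itemize}
The channel $\Psi$ is normal, commutes with translations and preserves each
$\cB(D)$. So $B_i'=\Psi(B_i)$ is an operator of the same kind, with $A_i$
replaced by $\Psi(A_i)$, and $B_i'\Omega=K\psi_i$.

Let $V$ be a Stinespring isometry of $\Psi$ and put
$\delta_i=(B_i\otimes1)V-VB_i'$. Then
\[
\delta_i^*\delta_i=\Psi(B_i^*B_i)-B_i'^*B_i',\qquad
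\|\delta_i\Omega\|^2=\|\psi_i\|^2-\|K\psi_i\|^2=0 .
\]
The first identity shows that $\delta_i^*\delta_i$ lies in $\cB(D_i(\tau))$ up
to $O(\tau^{-\infty})$. With $Y_i=B_{i+1}'\cdots B_n'$ we get
\[
\|\delta_iY_i\Omega\|^2
=\langle Y_i\Omega,[\delta_i^*\delta_i,Y_i]\Omega\rangle=O(\tau^{-\infty}).
\]
Now apply the telescoping identity
\[
(B_1\cdots B_n\otimes1)V-VB_1'\cdots B_n'
=\sum_{i=1}^n(B_1\cdots B_{i-1}\otimes1)\,\delta_iY_i
\]
to $\Omega$, multiply by $V^*$ and let $\tau\to\infty$. The result is
\[
K(\psi_1\times\dots\times\psi_n)=K\psi_1\times\dots\times K\psi_n .
\]
By asymptotic completeness, $K$ is the second quantization of a unitary, hence
unitary. This holds for every $t$. So $\widehat Z$, and with it $Z$, is
skew-adjoint on $\cH_{E'}$ for every $E'$. Therefore $C_t$ is unitary, and
$\Phi_t=\Ad C_t$ by \eqref{dom}. \qed

\subsection{Examples}\label{examples}
Consider the free massive scalar field, with Weyl operators $w(f)$ normalized
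by $\omega(w(f))=e^{-\|f\|^2/2}$. Each contraction $c$ of the one-particle space
defines a stable channel
\[
\Gamma_c(w(f))=w(cf)\,e^{-(\|f\|^2-\|cf\|^2)/2}.
\]
Let $p$ be the one-particle four-momentum.
\begin{itemize}
\item \emph{The term $L_0$ can be dissipative.} Take $c=e^{-\gamma t/2}$ with
$\gamma>0$. Each $\cA(G)'$ is generated by the Weyl operators of a real linear
subspace \cite{Ar2}, so $\Gamma_c$ has range zero. These channels form a
non-unitary internal semigroup.
\item \emph{Causality is needed.} With $c=e^{(i-\kappa)a\cdot p}$ and
$\kappa>0$, the channels $\Phi_a=\Gamma_c$ are non-unitary and satisfy all the
other hypotheses of Corollary \ref{cone}. Consequently they have no finite
signal speed.
\item \emph{The evolution must act on density matrices.} On the Weyl algebra
of test functions, the maps
\[
w(f)\mapsto w(e^{ia\cdot p}f)\,e^{-\langle f,\,a\cdot p\,f\rangle}
\]
are completely positive and obey the semigroup and covariance laws of
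Corollary \ref{cone}. They move supports exactly as translations do. But they
take the vacuum to a different translation invariant state. By Step 1, such a
state is not given by a density matrix on $\cH$.
\end{itemize}

\appendix

\section{Stable channels of finite range do not raise the energy}

\begin{lemma}\label{energy}
Let $\Phi$ be a stable channel with contraction $C$. Assume that it has range
$R$ at all double cones centred on $x^0=0$.
\begin{enumerate}
\item[(a)] $\Phi_*$ preserves each $\cT_E$.
\item[(b)] $\Phi$ and $C$ commute with all spacetime translations, and $\Phi$
has range $R$.
\item[(c)] Two such channels, possibly with different $R$, are equal if they
have the same contraction.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_a=\cA(W_1-ae_1)$. The wedges $\pm W_1-ae_1$ are unions of double cones
centred on $x^0=0$. Hence
\begin{equation}\label{wedges}
\Phi(M_a)\subset M_{a+R},\qquad\Phi(M_{a+R}')\subset M_a' .
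\end{equation}
For $a>0$ write the Tomita operator of $(M_a,\Omega)$ as $I_ae^{-\pi aH_a}$,
where $I_a$ is the modular conjugation. By (H3),
\[
e^{isH_a}=U\big(a\sinh(s/a)\,e_0+a(\cosh(s/a)-1)\,e_1\big)\,U_1(e^{s/a}).
\]
As $a\to\infty$ this tends strongly to $e^{isH}$. For $f\in C_c^\infty(\R)$
write $f(\lambda)=\int\check f(s)e^{is\lambda}ds$, and for $A\in M_0$ put
\[
A(f,a)=\int\check f(s)\,e^{isH_a}Ae^{-isH_a}\,ds\ \in M_a .
\]
Then $\|A(f,a)\|\le\|\check f\|_1\|A\|$ and
$A(f,a)\Omega=f(H_a)A\Omega\to f(H)A\Omega$.

Let $E_1<E_2$. Take $A,B\in M_0$ and $g,h\in C_c^\infty(\R)$, with $g$ supported
in $(-\infty,E_1]$ and $h$ in $[E_2,\infty)$. With $b=a+R$ and
$g_b(\lambda)=e^{\pi b\lambda}g(\lambda)$, define
\[
X_a=A(h,a)\in M_a,\qquad Y_a=I_b\,B(g_b,b)^*I_b\in M_b' .
\]
Then $X_a\Omega\to\varphi:=h(H)A\Omega$, and
\[
Y_a\Omega=e^{-\pi bH_b}g_b(H_b)B\Omega=g(H_b)B\Omega\to\psi:=g(H)B\Omega .
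\]
Using $\|\check f\|_1\le\mathrm{const}\,(\|f\|_1+\|f''\|_1)$, we also have
\[
\|X_a^*\Omega\|=\|e^{-\pi aH_a}h(H_a)A\Omega\|=O(e^{-\pi aE_2}),\qquad
\|Y_a\|=O(a^2e^{\pi aE_1}).
\]
Therefore $\varepsilon_a=\|Y_a\|\,\|X_a^*\Omega\|\to0$.

By \eqref{wedges}, $\Phi(Y_a)$ commutes with $X_a^*$, and $\Phi(X_aX_a^*)$
commutes with $Y_a$. Since $|X_a\Omega\rangle\langle X_a\Omega|\le X_aX_a^*$ and
$\Phi$ is stable,
\begin{gather*}
|\langle X_a\Omega,CY_a\Omega\rangle|=|\omega(\Phi(Y_a)X_a^*)|\le\varepsilon_a,\\
\big\langle Y_a\Omega,\Phi(|X_a\Omega\rangle\langle X_a\Omega|)Y_a\Omega\big\rangle
\le\|Y_a\|^2\,\omega(\Phi(X_aX_a^*))=\varepsilon_a^2 .
\end{gather*}
In the limit,
\begin{equation}\label{zero}
\langle\varphi,C\psi\rangle=0,\qquad
\langle\psi,\Phi(|\varphi\rangle\langle\varphi|)\psi\rangle=0 .
\end{equation}
The space $M_0\Omega$ is dense, and $g,h,E_1,E_2$ were arbitrary. So
\eqref{zero} holds for every $E$ and all $\psi\in\cH_E$, $\varphi\perp\cH_E$.
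The second equation proves (a). By \eqref{dom} it also gives
$\langle\psi,C\varphi\rangle=0$. Together with the first equation, this shows
that every $\cH_E$ reduces $C$. Hence $C$ commutes with time translations.

Next consider two stable channels that have the same contraction and map each
$M_a$ into some $M_b$. They agree on $\bigcup_aM_a$, by \eqref{C} and because
$\Omega$ separates $M_b$. This union is $\sigma$-weakly dense in $B(\cH)$, so the
channels are equal. This proves (c).

The same argument applies to $\Phi$ and its conjugate by a time translation. So
$\Phi$ commutes with time translations. It then has range $R$ at every double
cone, and hence at every open set. Each Lorentz transform $\Phi^\Lambda$
therefore has finite range, and by what we have shown it commutes with time
translations. Thus $\Phi$ and $C$ commute with all timelike translations. These
generate all translations, which proves (b).
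\end{proof}

\section{Analyticity in the boost parameter}

The continuation to one half-plane in the next proof is standard; compare
\cite{AZ}. We include it because we need its values on the negative axis.

\begin{lemma}\label{analytic}
Let $\Phi$ be a stable channel of range $R$ with contraction $C$, and fix $k$
and $E$. The restriction of $C(z)=U_k(z)CU_k(z)^{-1}$ to $\cH_E$ extends from
$\R\setminus\{0\}$ to a holomorphic function
$\mathbb C\setminus\{0\}\to B(\cH_E)$, and
\[
\|C(z)\|\le\exp\big(RE(|z|+|z|^{-1})\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $C(z)$ commutes with translations for real $z\ne0$, so
it preserves $\cH_E$. Write $M=\cA(W_k)$, $J=J_k$ and $\Delta=\Delta_k$. The
channel $\Ad U(Re_k)\circ\Phi$ maps $M$ into itself and preserves adjoints. Its
contraction $F=U(Re_k)C$ therefore satisfies
$FJ\Delta^{1/2}\subset J\Delta^{1/2}F$, that is,
\[
JFJ\,\Delta^{1/2}\subset\Delta^{1/2}F .
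\]
Let $\xi,\eta$ have compact spectral support for $\log\Delta$. The entire
function $w\mapsto\langle\Delta^{\bar w}\xi,F\Delta^{-w}\eta\rangle$ is bounded
on the strip $0\le\Real w\le\frac12$. Its values at $w=is$ and $w=\frac12+is$
are
\[
\langle\xi,\Delta^{is}F\Delta^{-is}\eta\rangle\quad\text{and}\quad
\langle\xi,\Delta^{is}JFJ\Delta^{-is}\eta\rangle .
\]
By the three lines theorem it is bounded by $\|\xi\|\|\eta\|$ on the strip. Put
$z=e^{2\pi iw}$ and use (H3). We find that $U_k(z)FU_k(z)^{-1}$, for real $z$ of
\emph{both} signs, is the weakly continuous boundary value of a holomorphic,
contraction-valued function on the upper half-plane.

For real $z\ne0$ we have
\[
U_k(z)FU_k(z)^{-1}=e^{iRP(z)}C(z),\qquad
P(z)=z\,\frac{H-P_k}2-z^{-1}\,\frac{H+P_k}2 .
\]
On $\cH_E$ the function $P(z)$ is holomorphic in $\mathbb C\setminus\{0\}$, with
norm at most $E(|z|+|z|^{-1})$. Compressing to $\cH_E$ and multiplying by
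$e^{-iRP(z)}$ extends $C(z)$ to the upper half-plane, with the stated bound.

Now repeat the argument for $M'=\cA(-W_k)$ and the contraction $U(-Re_k)C$. The
modular objects are $\Delta^{-1}$ and $J$, so $z$ is replaced by $1/z$. This
extends $C(z)$ to the lower half-plane, with the same bound. The two extensions
have the same weakly continuous boundary values on $\R\setminus\{0\}$. By
Morera's theorem they form one holomorphic function on
$\mathbb C\setminus\{0\}$.
\end{proof}

\end{document}
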